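\documentclass[11pt]{article}
\usepackage{hyperref}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rsat}{rsat}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cay}{Cay}

\begin{document}

\title{{\bf Small Complete $(\ell,1)$-sum-free Sets and\\ the Regular Saturation Number of Odd Cycles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every even $\ell$ and every sufficiently large $n$, the cyclic group $\Z_n$ has a symmetric subset of size $O(n^{1/\ell})$ whose $\ell$-fold sumset is exactly its complement.
The bound is tight up to a factor depending on $\ell$, and it determines the order of magnitude in a problem of Davini and Timmons.
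It follows that for every odd $k$, the least number of edges in a regular $C_k$-saturated graph on $n$ vertices is $\Theta(n^{1+1/(k-1)})$.
For $k \geq 5$ the previous upper bounds were quadratic, and the case $k=5$ answers a question of Timmons.
\end{abstract}

\section{Introduction}

This paper is concerned with sets whose $\ell$-fold sumset is their complement.
For a subset $S$ of an abelian group $G$ and an integer $\ell \geq 2$, let $\ell S$ stand for the set of all sums of $\ell$ elements of $S$, with repetitions allowed.
The set $S$ is called \emph{$(\ell,1)$-sum-free} if $\ell S \cap S = \emptyset$, and such a set is called \emph{complete} if $\ell S = G \setminus S$.
We are interested in sets that are also \emph{symmetric}, that is, satisfy $S=-S$.
A symmetric set is contained in $\ell S$ whenever $\ell$ is odd, so only even values of $\ell$ are relevant.

For $\ell=2$ these are the symmetric complete sum-free sets, whose Cayley graphs are maximal triangle-free graphs.
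In a group of order $n$ such a set has $\Omega(\sqrt{n})$ elements.
Hanson and Seyffarth~\cite{HansonS84} found examples of size $O(\sqrt{n})$ in $\Z_n$ for infinitely many $n$, and Haviv and Levy~\cite{HavivL18} did so for all sufficiently large $n$.

Larger values of $\ell$ were considered by Timmons~\cite{Timmons21}, in connection with a question of Gerbner, Patk\'os, Tuza, and Vizer~\cite{GerbnerPTV} on regular saturated graphs (see Section~\ref{sec:applications}).
He constructed symmetric complete $(\ell,1)$-sum-free subsets of $\Z_n$ for $n$ in an arithmetic progression, and Davini and Timmons~\cite{DaviniT21} later removed the restriction to a progression.

\begin{theorem}[\cite{DaviniT21}]\label{thm:DT}
For every even $\ell \geq 4$ and every sufficiently large $n$, the group $\Z_n$ has a symmetric complete $(\ell,1)$-sum-free subset.
\end{theorem}

\noindent
The sets given in~\cite{Timmons21,DaviniT21} have size linear in $n$, and Davini and Timmons posed the problem of finding the minimum possible size.
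Counting the multisets of $\ell$ elements of $S$ gives $\binom{|S|+\ell-1}{\ell} \geq n-|S|$, and therefore
\begin{equation}\label{eq:lower}
|S| \geq (1-o(1)) \cdot (\ell! \cdot n)^{1/\ell}.
\end{equation}
To the best of our knowledge, no upper bound of the form $o(n)$ was known for any $\ell \geq 4$.

\subsection{Our Contribution}

We show that the bound~\eqref{eq:lower} has the correct order of magnitude for every even $\ell$.

\begin{theorem}\label{thm:SmallIntro}
For every even $\ell \geq 2$ there is a constant $c$ such that for every sufficiently large $n$, some symmetric set $S \subseteq \Z_n$ satisfies
\[ \ell S = \Z_n \setminus S \mbox{~~~~and~~~~} |S| \leq c \cdot n^{1/\ell}.\]
\end{theorem}

In fact, every order of magnitude that is not excluded by~\eqref{eq:lower} occurs.

\begin{theorem}\label{thm:SizesIntro}
For every even $\ell \geq 2$ there are constants $c,c'>0$ such that for every sufficiently large $n$ and every $s$ with $n^{1/\ell} \leq s \leq n$, the group $\Z_n$ has a symmetric complete $(\ell,1)$-sum-free subset of size between $c' \cdot s$ and $c \cdot s$.
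\end{theorem}

The construction, presented in Section~\ref{sec:construction}, is geometric.
We map $\Z_n$ onto a $\delta$-dense subgroup of the $\ell$-dimensional torus, where $\delta$ can be as small as $2n^{-1/\ell}$, and take the elements that fall in a bounded number of axis-parallel tubes of width $O(\delta)$.
The sum of $\ell$ tubes, one in each direction, contains a box of constant size, and these boxes cover the torus.
The tubes are placed so that $\ell+1$ of them can produce a zero sum only if all the $\ell$ directions are present.
In that case some direction is present exactly once, and the zero sums can be destroyed by removing a thin slice from the tube of that direction.

The difficulty is that every removed slice leaves slabs of order $\delta \cdot n$ elements uncovered in the boxes, and this is far more than the size we aim at.
We therefore take many slightly shifted copies of every tube, and let the choice of copies dictate the direction in which the slice is removed.
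An element can then be missed by all the boxes only if it lies in slabs of $\ell-1$ different directions (see Lemma~\ref{lemma:cover}).
There are only $O(\delta^{\ell-1} \cdot n)$ such elements, and they are dealt with by passing to a maximal set.

Some of the ingredients are classical.
The use of digits to obtain small additive bases goes back to Rohrbach~\cite{Rohrbach37}, and the parity argument of Claim~\ref{claim:odd} is the one that bounds the odd girth of Borsuk graphs~\cite{ErdosH67}.
For $\ell=2$, keeping a set sum-free by leaving a small gap in one summand of a tiling is a feature of the construction in~\cite{HavivL18}.
We make no attempt to optimize the constants, and we do not determine whether the leading constant in~\eqref{eq:lower} is attained.

\subsection{Applications}\label{sec:applications}

Our sets have the following consequences in extremal graph theory, proved in Section~\ref{sec:graphs}.

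\paragraph{Regular saturation numbers.}
A graph is {\em $F$-saturated} if it has no subgraph isomorphic to $F$, but acquires one when any missing edge is added.
K\'aszonyi and Tuza~\cite{KaszonyiT86} proved that for every $F$ there are $F$-saturated graphs with $n$ vertices and $O(n)$ edges.
Gerbner et al.~\cite{GerbnerPTV} introduced the quantity $\rsat(n,F)$, the least number of edges in a {\em regular} $F$-saturated graph on $n$ vertices, defined whenever such a graph exists.
For the cycle $C_k$ of length $k$, their results give $\rsat(n,C_k) = \Omega(n^{1+1/(k-1)})$.
This is tight for $k=3$ by~\cite{HavivL18}.
For odd $k \geq 5$ the upper bounds of~\cite{Timmons21,DaviniT21} are quadratic, and Timmons~\cite{Timmons21} asked for a subquadratic bound, even just for $C_5$ and for infinitely many $n$.
We determine the order of magnitude for all odd cycles and all large $n$.

\begin{theorem}\label{thm:CyclesIntro}
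For every odd $k \geq 3$,
\[\rsat(n,C_k) = \Theta \big( n^{1+\frac{1}{k-1}} \big).\]
The upper bound is attained by circulant graphs for all sufficiently large $n$.
\end{theorem}

The main question left open in~\cite{GerbnerPTV} is for which graphs $F$ the number $\rsat(n,F)$ exists for all large $n$.
Our construction supplies the following family.

\begin{theorem}\label{thm:GeneralIntro}
Let $F$ be a graph that contains exactly one odd cycle, and let $k$ be the length of this cycle.
For every sufficiently large $n$ there is an $F$-saturated circulant graph with $n$ vertices and degree $O(n^{1/(k-1)})$.
\end{theorem}

\noindent
A circulant graph of large degree contains all the short even cycles, so our method says nothing about $\rsat(n,C_k)$ for even $k$.

\paragraph{Saturated graphs of small maximum degree.}
One may drop regularity and ask only for a small maximum degree.
For cliques this problem was studied in~\cite{HansonS84,FurediS94,AlonEHK96}, and the answer has order $\sqrt{n}$.
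For cycles, the analysis of the $C_k$-free process by Picollelli~\cite{Picollelli14} and by Warnke~\cite{Warnke14} gives $C_k$-saturated graphs of maximum degree $O((n \log n)^{1/(k-1)})$.
The proof of Theorem~\ref{thm:CyclesIntro} shows that for odd $k$ the logarithm is not needed, and that the smallest possible maximum degree is $\Theta(n^{1/(k-1)})$.

\section{Preliminaries}

\paragraph{Sumsets and Cayley graphs.}
We write $[\ell]=\{1,\ldots,\ell\}$.
A symmetric subset $S$ of an abelian group $G$ is $(\ell,1)$-sum-free if and only if $0 \notin (\ell+1)S$.
We call such a set {\em strongly complete} if every $x \in G \setminus S$ can be written as $x=s_1+\cdots+s_\ell$ with $s_1,\ldots,s_\ell \in S$, so that
\begin{equation}\label{eq:subsums}
\sum_{i \in J}{s_i} \neq 0 \mbox{~~~for every nonempty proper subset $J$ of $[\ell]$.}
\end{equation}
The Cayley graph $\Cay(G,S)$ has vertex set $G$, and two vertices are adjacent when their difference lies in $S$.
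For $G=\Z_n$ it is called a {\em circulant} graph.
The next claim is essentially due to Timmons~\cite{Timmons21}.

\begin{claim}\label{claim:Cayley}
If $S$ is a symmetric strongly complete $(\ell,1)$-sum-free subset of a finite abelian group $G$, then $\Cay(G,S)$ is $|S|$-regular and $C_{\ell+1}$-saturated.
\end{claim}

\begin{proof}
Since $0 \notin (\ell+1)S$, the graph has no loops and no cycle of length $\ell+1$.
Let $a$ and $a+x$ be distinct nonadjacent vertices, and write $x=s_1+\cdots+s_\ell$ as in~\eqref{eq:subsums}.
The vertices $a+s_1+\cdots+s_i$ for $0 \leq i \leq \ell$ are distinct, so they form a path of length $\ell$ from $a$ to $a+x$.
\end{proof}

\paragraph{Dense homomorphisms to the torus.}
Let $\T=\R/\Z$.
For $y \in \T$ we denote by $\|y\|$ the distance of $y$ from $0$, and for $y \in \T^\ell$ we put $\|y\|=\max_j{\|y_j\|}$.
Distances and balls in $\T^\ell$ refer to this norm, balls are closed, and $\vol(\T^\ell)=1$.
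A homomorphism $\varphi=(\varphi_1,\ldots,\varphi_\ell): G \to \T^\ell$ is {\em $\delta$-dense} if every point of $\T^\ell$ is within distance $\delta$ of $\varphi(G)$.

\begin{claim}\label{claim:dense}
For all positive integers $n$ and $\ell$, there is a $2n^{-1/\ell}$-dense homomorphism from $\Z_n$ to $\T^\ell$.
\end{claim}

\begin{proof}
Put $b=\lfloor n^{1/\ell} \rfloor$ and $\varphi_j(x)=b^{j-1}x/n$.
Given $y \in [0,1)^\ell$, let $d_j=\lfloor b y_j \rfloor$.
The numbers in $[0,1)$ whose expansion in base $b$ starts with $d_1,\ldots,d_\ell$ form a half-open interval of length $b^{-\ell} \geq 1/n$, so one of them is $x/n$ for an integer $x$.
For every $j$, both $y_j$ and $\varphi_j(x)$ lie in $[d_j/b,(d_j+1)/b)$.
Hence $\|\varphi(x)-y\| \leq 1/b \leq 2n^{-1/\ell}$.
\end{proof}

Density allows us to estimate cardinalities by volumes.

\begin{claim}\label{claim:volume}
Let $G$ be an abelian group of order $n$, let $\varphi:G \to \T^\ell$ be a $\delta$-dense homomorphism, and let $X \subseteq \T^\ell$ be a closed set.
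Let $X^+$ and $X^-$ be the sets of centers of the balls of radius $\delta$ that meet $X$ and that are contained in $X$, respectively. Then
\[ n \cdot \vol(X^-) \leq |\varphi^{-1}(X)| \leq n \cdot \vol(X^+).\]
\end{claim}

\begin{proof}
Denote $H=\varphi(G)$.
Pick a point of smallest norm in every coset of $H$, breaking ties lexicographically in $[0,1)^\ell$, and let $\Delta$ be the set of the picked points.
The translates of $\Delta$ by the elements of $H$ partition $\T^\ell$, so $\vol(\Delta)=1/|H|$.
Every point of $\Delta$ has norm at most $\delta$, hence
\[X^- \subseteq (X \cap H)+\Delta \subseteq X^+.\]
The volume of the middle set is $|X \cap H|/|H| = |\varphi^{-1}(X)|/n$.
\end{proof}

\section{Small Symmetric Complete $(\ell,1)$-sum-free Sets}\label{sec:construction}

This section is devoted to the following theorem, from which all the results stated in the introduction will be derived.

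\begin{theorem}\label{thm:main}
For every even $\ell \geq 2$ there are constants $c_1,c_2>0$ and $0<\delta_0<1/4$ with the following property.
Let $0<\delta \leq \delta_0$, let $G$ be an abelian group of order $n$, and let $\varphi:G \to \T^\ell$ be a $\delta$-dense homomorphism.
Then $G$ has a symmetric strongly complete $(\ell,1)$-sum-free subset $S$ such that
\[ c_1 \cdot \delta^{\ell-1} n \leq |S| \leq c_2 \cdot \delta^{\ell-1} n.\]
Moreover, $S$ contains the preimage under $\varphi$ of a ball of radius $2\delta$.
\end{theorem}

Fix an even $\ell \geq 2$, and denote
\[ k=\ell+1,~~~~h=(k+1)^2,~~~~m=4\ell h.\]
The objects defined in Sections~\ref{sec:V} and~\ref{sec:tags} depend on $\ell$ alone.

\subsection{The Sets $V_j$}\label{sec:V}

We begin with the approximate locations of the tubes.
Let $L$ be the subgroup of order $m$ of $\T$, and let $I=\{a/m \mid a \in \Z,~|a| \leq h\} \subseteq L$.
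Note that $\frac12 \in L$.

\begin{definition}\label{def:V}
For $j \in [\ell]$, let
\[V_j = \Big\{ v \in L^\ell ~\Big|~ v_j \in I \cup \big(\tfrac12+I\big) \mbox{ and } v_i \in \tfrac12+I \mbox{ for all } i \neq j \Big\}.\]
Let $W_j$ be the set of points of $\T^\ell$ within distance $(k+1)/m$ of $V_j$, and let $W = W_1 \cup \cdots \cup W_\ell$.
\end{definition}

All of these sets are symmetric. We need two further properties.

\begin{claim}\label{claim:sumV}
$V_1+\cdots+V_\ell = L^\ell$.
\end{claim}

\begin{proof}
Every $V_j$ is a Cartesian product, so the coordinates can be treated separately.
In each coordinate the set of sums is $\{0,\frac12\}+\ell I$.
This set is $L$, because $\ell I=\{a/m \mid a \in \Z,~|a| \leq m/4\}$.
\end{proof}

\begin{claim}\label{claim:odd}
Let $r \leq k$ be an odd positive integer, and let $y^1,\ldots,y^r \in W$ be points whose sum is $0$.
Then $r=k$ and the points are pairwise distinct.
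\end{claim}

\begin{proof}
Denote $\eta=(h+k+1)/m$.
By $k(k+1)<(\ell-1)h$ we have $k\eta<\frac12$.
A point $y \in W_j$ satisfies
\[ \|2y_j\| \leq 2\eta \mbox{~~~~and~~~~} \|y_i-\tfrac12\| \leq \eta \mbox{ for all } i \neq j.\]
Assign to each of the $r$ points an index $j$ for which it lies in $W_j$, giving equal points the same index.

If some $j \in [\ell]$ is not assigned to any point, then, since $r$ is odd, the $j$th coordinate of the sum is within $r\eta<\frac12$ of $\frac12$, and so it is not $0$.
Hence all the $\ell$ indices are assigned, and as $\ell$ is even it follows that $r=k$.
Suppose now that two of the points are equal, and let $j$ be their index.
The other $\ell-1$ points must have the other $\ell-1$ indices.
Since $\ell-1$ is odd, the $j$th coordinate of the sum is within $2\eta+(\ell-1)\eta=k\eta<\frac12$ of $\frac12$, which is again impossible.
\end{proof}

\subsection{Tags and Pivots}\label{sec:tags}

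Consider all the triples $(j,v,P)$ where $j \in [\ell]$, $v \in V_j$, and $P$ is a $2$-element subset of $[\ell]$.
Let $D$ be $2\ell^2$ times their number, let $Q=4\ell$, and let
\[T=\{\pm Q,\pm Q^2,\ldots,\pm Q^D\} \subseteq \Z.\]
The elements of $T$ are called {\em tags}.
Assign a triple to every positive tag, so that every triple is assigned to exactly $2\ell^2$ positive tags.
If $t>0$ is assigned $(j,v,P)$, then assign $(j,-v,P)$ to $-t$.
For a tag $t$ with triple $(j,v,P)$, we call $j$ the {\em direction} of $t$ and $P$ the {\em label} of $t$, and we write $v(t)=v$.
Define
\[ \eps=\frac{1}{8\ell m Q^D} \mbox{~~~~and~~~~} z(t)=v(t)+(\eps t,\ldots,\eps t) \in \T^\ell.\]
Thus $z(-t)=-z(t)$, and
\begin{equation}\label{eq:eps}
\eps \leq \eps |t| \leq \frac{1}{8\ell m} \mbox{~~~for every } t \in T.
\end{equation}

A multiset $\{t_1,\ldots,t_k\}$ of $k$ tags is called {\em critical} if
\[ \|v(t_1)+\cdots+v(t_k)\| \leq \frac{k}{m}.\]
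Every direction occurs in a critical multiset.
Indeed, if $j$ were missing, the $j$th coordinate of the above sum would have norm at least $\frac12-\frac{kh}{m}=\frac{(\ell-1)h}{m}>\frac{k}{m}$.
Since $k=\ell+1$, one direction occurs twice and each of the others occurs once.
This allows us to single out one member of the multiset.

\begin{definition}\label{def:pivot}
Given a critical multiset, let $j_0$ be the direction that occurs in it twice.
Among the members whose direction is not $j_0$ take the one of smallest direction, and let $P$ be its label.
The {\em pivot} of the multiset is its unique member of direction $\min(P \setminus \{j_0\})$.
\end{definition}

Observe that negating all the members of a critical multiset gives a critical multiset whose pivot is the negative of the original pivot.

Finally, let $(2\ell-1)T$ be the set of integers that are sums of $2\ell-1$ tags, and define
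\[ Z = \{ a+\eps N \mid a \in L,~N \in (2\ell-1)T\} \subseteq \T.\]
The set $Z$ is finite and symmetric.
Its elements lie in the subgroup of order $1/\eps$ of $\T$, so any two of them are at least $\eps$ apart.
By~\eqref{eq:eps} we have $\eps|N| \leq \frac{1}{4m}$, hence an element $a+\eps N$ of $Z$ determines $N$.

\subsection{The Set $S_0$}

Let $K$ be the number of critical multisets, and let
\[\delta_0=\frac{\eps}{8k\ell(K+1)}.\]
From now on, $G$, $\delta$ and $\varphi$ are as in Theorem~\ref{thm:main}.
Denote $\rho=\ell\delta$, so that
\begin{equation}\label{eq:rho}
k\rho \leq \frac{\eps}{8(K+1)}.
\end{equation}

\begin{definition}\label{def:S0}
For a tag $t$ of direction $j$, the {\em tube} of $t$ is the set
\[A_t = \Big\{x \in G ~\Big|~ \|\varphi_j(x)-v_j(t)\| \leq \tfrac1m \mbox{ and } \|\varphi_i(x)-z_i(t)\| \leq \rho \mbox{ for all } i \neq j\Big\}.\]
Let $A_t^*$ be obtained from $A_t$ by removing, for every critical multiset $\{t,u_1,\ldots,u_\ell\}$ with pivot $t$, all the elements $x$ that satisfy
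\begin{equation}\label{eq:slice}
\Big\| \varphi_j(x)+\sum_{i=1}^{\ell}{z_j(u_i)} \Big\| \leq \ell\rho.
\end{equation}
Define $S_0 = \bigcup_{t \in T}{A_t^*}$.
\end{definition}

We have $A^*_{-t}=-A^*_t$ for every tag $t$, so $S_0$ is symmetric.

\begin{lemma}[Sum-freeness of $S_0$]\label{lemma:free}
$0 \notin kS_0$.
\end{lemma}

\begin{proof}
Suppose that $s_1+\cdots+s_k=0$, where $s_i \in A^*_{t_i}$.
By~\eqref{eq:eps} and~\eqref{eq:rho}, we have $\|\varphi(s_i)-v(t_i)\| \leq 1/m$ for every $i$, hence the multiset $\{t_1,\ldots,t_k\}$ is critical.
We may assume that its pivot is $t_k$, and we let $j$ be the direction of $t_k$.
None of $t_1,\ldots,t_\ell$ has direction $j$, so $\|\varphi_j(s_i)-z_j(t_i)\| \leq \rho$ for all $i \in [\ell]$.
It follows that
\[\Big\| \varphi_j(s_k)+\sum_{i=1}^{\ell}{z_j(t_i)} \Big\| = \Big\| \sum_{i=1}^{\ell}{\big(z_j(t_i)-\varphi_j(s_i)\big)} \Big\| \leq \ell\rho.\]
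Thus $s_k$ was removed from $A_{t_k}$, a contradiction.
\end{proof}

We next identify the elements that may lie outside $\ell S_0$.

\begin{definition}\label{def:U}
An index $j \in [\ell]$ is {\em exceptional} for $x \in G$ if $\varphi_j(x)$ is within distance $k\rho$ of $Z$.
Let $U$ be the set of all $x \in G$ such that $\varphi(x) \in W$ and at least $\ell-1$ indices are exceptional for $x$.
\end{definition}

The set $U$ is symmetric, because $W$ and $Z$ are.
The following lemma is the main step of the proof.

\begin{lemma}[Almost completeness of $S_0$]\label{lemma:cover}
Every $x \in G \setminus U$ is a sum of elements $s_1,\ldots,s_\ell \in S_0$ that satisfy~\eqref{eq:subsums}.
\end{lemma}

\begin{proof}
We first choose $\ell$ tags.
If $j$ is exceptional for $x$, then by~\eqref{eq:rho} exactly one element of $Z$ is within $k\rho$ of $\varphi_j(x)$.
Let $N_j \in (2\ell-1)T$ be the integer that this element determines, and fix a way to write $N_j$ as a sum of $2\ell-1$ tags.
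Let $E$ be the set of the absolute values of all the tags used in these sums, and note that $|E| \leq \ell(2\ell-1)<2\ell^2$.

If at least two indices are not exceptional for $x$, let $P$ consist of two of them.
Otherwise, let $P=\{1,2\}$.
Since $x \notin U$,
\begin{equation}\label{eq:dichotomy}
\mbox{no index in $P$ is exceptional for $x$,~~~or~~~} \varphi(x) \notin W.
\end{equation}
Take $w \in L^\ell$ with $\|\varphi(x)-w\| \leq \frac{1}{2m}$, and use Claim~\ref{claim:sumV} to write $w=v^1+\cdots+v^\ell$ with $v^j \in V_j$.
For every $j \in [\ell]$, choose a positive tag $t_j \notin E$ whose triple is $(j,v^j,P)$.
The tags $t_1,\ldots,t_\ell$ have distinct directions, so they are distinct powers of $Q$.

We now write $x$ as a sum of elements of the corresponding tubes.
Define $y^1,\ldots,y^\ell \in \T^\ell$ by
\[ y^j_i = z_i(t_j) \mbox{ for } i \neq j \mbox{~~~~and~~~~} y^j_j=\varphi_j(x)-\sum_{i \neq j}{z_j(t_i)},\]
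so that $y^1+\cdots+y^\ell=\varphi(x)$.
For $j<\ell$ choose $s_j \in G$ with $\|\varphi(s_j)-y^j\| \leq \delta$, and let $s_\ell=x-(s_1+\cdots+s_{\ell-1})$.
Then
\begin{equation}\label{eq:approx}
\|\varphi(s_j)-y^j\| \leq \rho \mbox{~~~for every } j \in [\ell].
\end{equation}
In addition, by~\eqref{eq:eps},
\[ \|y^j_j-v_j(t_j)\| = \Big\|\varphi_j(x)-w_j-\eps\sum_{i \neq j}{t_i}\Big\| \leq \frac{1}{2m}+\frac{1}{8m}.\]
As $\rho \leq \frac{1}{8m}$, we obtain that $s_j \in A_{t_j}$ for every $j \in [\ell]$.

We claim that none of these elements was removed from its tube.
Assume to the contrary that $s_j$ satisfies~\eqref{eq:slice} for a critical multiset $\{t_j,u_1,\ldots,u_\ell\}$ with pivot $t_j$.
Together with~\eqref{eq:approx}, this gives
\[ \Big\| \varphi_j(x)-\Big(\sum_{i \neq j}{z_j(t_i)}-\sum_{i=1}^{\ell}{z_j(u_i)}\Big) \Big\| \leq k\rho.\]
The expression in parentheses is an element of $Z$.
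Hence $j$ is exceptional for $x$, and
\begin{equation}\label{eq:powers}
\sum_{i \neq j}{t_i}-\sum_{i=1}^{\ell}{u_i}-N_j=0.
\end{equation}
Replace $N_j$ in~\eqref{eq:powers} by the sum of tags fixed above.
The result is a vanishing sum of $4\ell-2<Q$ signed powers of $Q$.
In such a sum the total coefficient of every power is zero, as otherwise the lowest nonzero coefficient would be divisible by $Q$.
For $i \neq j$, the power $t_i$ appears once in the first sum of~\eqref{eq:powers}, and it does not appear in $N_j$ because $t_i \notin E$.
It must therefore be one of $u_1,\ldots,u_\ell$.
We conclude that the critical multiset has the form
\[\{t_1,\ldots,t_\ell,u\}\]
for some tag $u$. This has two consequences.
\begin{itemize}
  \item The direction that occurs twice is that of $u$, so all the members of other directions have label $P$.
  By Definition~\ref{def:pivot}, the direction $j$ of the pivot belongs to $P$.
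  Thus $P$ contains an index that is exceptional for $x$.
  \item Since the multiset is critical, we have $\|w+v(u)\| \leq k/m$.
  Thus $\|\varphi(x)-v(-u)\| \leq (k+1)/m$, and $\varphi(x) \in W$.
\end{itemize}
Together they contradict~\eqref{eq:dichotomy}.
Hence $s_j \in A^*_{t_j} \subseteq S_0$ for every $j \in [\ell]$.

It remains to check~\eqref{eq:subsums}.
Let $J$ be a nonempty proper subset of $[\ell]$, take $j \in [\ell] \setminus J$, and denote $N=\sum_{i \in J}{t_i}$.
The point $\varphi_j(\sum_{i \in J}{s_i})$ is within $\ell\rho<\eps$ of $L+\eps N$.
Since $\eps \leq \eps N \leq \frac{1}{8m}$, every element of $L+\eps N$ has norm at least $\eps$, and so $\sum_{i \in J}{s_i} \neq 0$.
\end{proof}

\subsection{Completing the Set $S_0$}

By Lemma~\ref{lemma:free}, the symmetric set $S_0$ is disjoint from $\ell S_0$, so Lemma~\ref{lemma:cover} implies that $S_0 \subseteq U$.
Let $S$ be maximal with respect to inclusion among the symmetric sets that satisfy
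\[ S_0 \subseteq S \subseteq U \mbox{~~~~and~~~~} 0 \notin kS.\]
In general, maximality is weaker than completeness, since an element may be excluded only by zero sums in which it appears several times.
Inside $U$ this is ruled out by Claim~\ref{claim:odd}.

\begin{lemma}[Completeness of $S$]\label{lemma:complete}
The set $S$ is strongly complete.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:cover}, it suffices to consider an element $x \in U \setminus S$.
By maximality, some $k$ elements of $S \cup \{x,-x\} \subseteq U$ sum to $0$, and at least one of them is $x$ or $-x$.
Their images under $\varphi$ lie in $W$, so by Claim~\ref{claim:odd} the $k$ elements are distinct.
Furthermore, no nonempty proper subset of them sums to $0$.
Otherwise, either this subset or its complement would give a zero sum with an odd number of terms smaller than $k$, contrary to the same claim.

It follows that exactly one of the $k$ elements belongs to $\{x,-x\}$.
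Negating all of them if necessary, we may assume that it is $-x$.
The other $\ell$ elements lie in $S$, sum to $x$, and satisfy~\eqref{eq:subsums}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $S$ is symmetric and $(\ell,1)$-sum-free by definition, and it is strongly complete by Lemma~\ref{lemma:complete}.

For the upper bound on its size, let $X$ be the set of points of $\T^\ell$ with at least $\ell-1$ coordinates within $k\rho$ of $Z$.
Then $S \subseteq U \subseteq \varphi^{-1}(X)$, and Claim~\ref{claim:volume} gives
\[ |S| \leq n \cdot \ell \cdot \big(2|Z|(k\rho+\delta)\big)^{\ell-1} = c_2 \cdot \delta^{\ell-1} n,\]
where $c_2=\ell \cdot (2|Z|(k\ell+1))^{\ell-1}$ depends only on $\ell$.

For the lower bound, fix a tag $t$ and let $j$ be its direction.
In the definition of $A_t^*$, the value $\varphi_j(x)$ ranges over an arc of length $2/m$ from which at most $K$ arcs of length $2\ell\rho$ are removed.
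By~\eqref{eq:eps} and~\eqref{eq:rho}, the removed length is at most $1/m$, and what remains consists of at most $K+1$ arcs.
So it contains a closed arc of length $\lambda=\frac{1}{2m(K+1)}$, and we have $\lambda \geq 4\delta$.
Therefore $S$ contains the preimage of a box with one side of length $\lambda$ and $\ell-1$ sides of length $2\rho \geq 4\delta$.
This box contains a ball of radius $2\delta$, and by Claim~\ref{claim:volume},
\[ |S| \geq n \cdot \frac{\lambda}{2} \cdot (2\delta)^{\ell-1},\]
as required.
\end{proof}

We can now specialize to cyclic groups.
Theorem~\ref{thm:SmallIntro} is the case $s=n^{1/\ell}$ of Theorem~\ref{thm:SizesIntro}.

\begin{proof}[Proof of Theorem~\ref{thm:SizesIntro}]
Assume that $n$ is large enough to satisfy $2n^{-1/\ell} \leq \delta_0$, and let
\[\delta=\min\big(\delta_0,~2(s/n)^{1/(\ell-1)}\big).\]
By $s \geq n^{1/\ell}$ we have $\delta \geq 2n^{-1/\ell}$, so the homomorphism of Claim~\ref{claim:dense} is $\delta$-dense.
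By $s \leq n$ we have
\[\delta_0^{\ell-1} \cdot s \leq \delta^{\ell-1} n \leq 2^{\ell-1} \cdot s,\]
and the result follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Regular Saturated Graphs}\label{sec:graphs}

In this section we prove the results stated in Section~\ref{sec:applications}.

\begin{proof}[Proof of Theorem~\ref{thm:CyclesIntro}]
Denote $\ell=k-1$.
The lower bound is the counting argument of~\cite{GerbnerPTV}.
In a $C_k$-saturated graph with $n$ vertices and maximum degree $d$, a fixed vertex is joined to each of its non-neighbors by a path of length $\ell$.
Hence $n \leq 1+d+d^\ell$, and $d=\Omega(n^{1/\ell})$.
If the graph is regular, it has $dn/2=\Omega(n^{1+1/\ell})$ edges.

For the upper bound, let $n$ be sufficiently large, and apply Theorem~\ref{thm:main} to the homomorphism of Claim~\ref{claim:dense} with $\delta=2n^{-1/\ell}$.
We get a symmetric strongly complete $(\ell,1)$-sum-free set $S \subseteq \Z_n$ of size $O(n^{1/\ell})$.
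By Claim~\ref{claim:Cayley}, the graph $\Cay(\Z_n,S)$ is $C_k$-saturated and $|S|$-regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GeneralIntro}]
Let $f$ be the number of vertices of $F$, and denote $\ell=k-1$ and $\delta'=2n^{-1/\ell}$.
For a sufficiently large $n$, apply Theorem~\ref{thm:main} to the homomorphism $\varphi$ of Claim~\ref{claim:dense} with $\delta=(f+1)\delta'$.
For the resulting set $S$, the graph $\Gamma=\Cay(\Z_n,S)$ is $C_k$-saturated and has degree $O(n^{1/\ell})$.
In particular, it has no copy of $F$.

We first show that every vertex of $\Gamma$ lies in a copy of the complete bipartite graph $K_{f,f}$.
The set $S$ contains the preimage of a ball of radius $2\delta$, with center $y$, say.
Let $B$ and $B'$ be the preimages of the balls of radius $\delta$ around $0$ and around $y$.
Then $B'-B \subseteq S$, so $B$ and $B'$ are disjoint and completely joined in $\Gamma$.
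Claim~\ref{claim:volume}, applied with $\delta'$, shows that each of them has at least $n \cdot (2f\delta')^\ell \geq f$ elements.
Since $0 \in B$, translation gives a copy of $K_{f,f}$ through any vertex.

Let $C$ be the odd cycle of $F$, and let $F'$ be the bipartite graph obtained from $F$ by deleting the edges of $C$.
The vertices of $C$ lie in distinct components of $F'$.
Indeed, a shortest path in $F'$ between two vertices of $C$ would form a second odd cycle with one of the two arcs of $C$ between its ends.

Now add a missing edge to $\Gamma$.
This creates a cycle of length $k$, onto which we map $C$.
We then embed the components of $F'$ one at a time, each in a copy of $K_{f,f}$.
If the component contains a vertex of $C$, we use a copy that passes through the image of this vertex.
Each side of the copy has $f$ vertices, and only $f$ vertices are used altogether, so the embedding can be kept injective.
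This gives a copy of $F$, hence $\Gamma$ is $F$-saturated.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AlonEHK96}
N.~Alon, P.~Erd\H{o}s, R.~Holzman, and M.~Krivelevich.
\newblock On $K_k$-saturated graphs with restrictions on the degrees.
\newblock {\em J. Graph Theory}, 23:1--20, 1996.

\bibitem{DaviniT21}
D.~Davini and C.~Timmons.
\newblock Generalized sum-free sets and cycle saturated regular graphs.
\newblock arXiv preprint, 2021.

\bibitem{ErdosH67}
P.~Erd\H{o}s and A.~Hajnal.
\newblock On chromatic graphs (in Hungarian).
\newblock {\em Mat. Lapok}, 18:1--4, 1967.

\bibitem{FurediS94}
Z.~F\"uredi and \'A.~Seress.
\newblock Maximal triangle-free graphs with restrictions on the degrees.
\newblock {\em J. Graph Theory}, 18:11--24, 1994.

\bibitem{GerbnerPTV}
D.~Gerbner, B.~Patk\'os, Zs.~Tuza, and M.~Vizer.
\newblock Saturation problems with regularity constraints.
\newblock arXiv:2012.11165, 2020.

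\bibitem{HansonS84}
D.~Hanson and K.~Seyffarth.
\newblock $k$-saturated graphs of prescribed maximum degree.
\newblock {\em Congr. Numer.}, 42:169--182, 1984.

\bibitem{HavivL18}
I.~Haviv and D.~Levy.
\newblock Symmetric complete sum-free sets in cyclic groups.
\newblock arXiv:1703.04118, 2017.

\bibitem{KaszonyiT86}
L.~K\'aszonyi and Zs.~Tuza.
\newblock Saturated graphs with minimal number of edges.
\newblock {\em J. Graph Theory}, 10:203--210, 1986.

\bibitem{Picollelli14}
M.~E. Picollelli.
\newblock The final size of the $C_\ell$-free process.
\newblock {\em SIAM J. Discrete Math.}, 28:1276--1305, 2014.

\bibitem{Rohrbach37}
H.~Rohrbach.
\newblock Ein Beitrag zur additiven Zahlentheorie.
\newblock {\em Math. Z.}, 42:1--30, 1937.

\bibitem{Timmons21}
C.~Timmons.
\newblock Regular saturated graphs and sum-free sets.
\newblock arXiv:2103.08831, 2021.

\bibitem{Warnke14}
L.~Warnke.
\newblock The $C_\ell$-free process.
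\newblock {\em Random Structures Algorithms}, 44:490--526, 2014.

\end{thebibliography}

\end{document}
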